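\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Prym}{\mathrm{Pr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Va}{\mathrm{V}^{\mathbf a}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A pointed Prym-Petri theorem in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the Brill-Noether theory of Prym varieties in characteristic two, for \'etale double coverings and for wildly ramified double coverings with different of degree two. We compute the classes of the pointed Prym-Brill-Noether varieties and prove an existence theorem for every covering. For a general covering we prove a pointed Prym-Petri theorem, so that these varieties have the expected dimension and the singularities of orthogonal Schubert varieties. This removes the restriction on the characteristic from results of Welters, De Concini--Pragacz and Tarasca. Finally, we show that the twisted loci of a general wild covering are nowhere reduced, and we find their multiplicity.
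\end{abstract}

\maketitle

\section*{Introduction}

Special line bundles on a Prym variety are governed by orthogonal geometry. Mumford \cite{Mum1} expressed their spaces of sections as intersections of maximal isotropic subspaces. Welters \cite{Wel} proved that the resulting loci have the expected dimension for a general \'etale double covering, and De Concini--Pragacz \cite{DCP} found their classes. Tarasca \cite{Tar} extended both results to loci with prescribed vanishing at a point. Ramified coverings were studied by Kanev \cite{Kan} and Bud \cite{Bud}, and coverings of curves of given gonality recently by Jensen \cite{Jen}.

The proofs in \cite{Wel, DCP, Tar} require $2$ to be invertible. They split the differentials into an invariant and an anti-invariant part, and they use that a tensor which is both symmetric and skew-symmetric vanishes. Neither step is available in characteristic $2$, although Prym varieties themselves remain well behaved there, see \cite{Ciu}. Moreover, the coverings with two branch points are replaced by wildly ramified ones. Here we treat this remaining characteristic.

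We now describe the loci. Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $2$. Let $\varphi\colon\Ct\to C$ be a separable double covering by a smooth connected curve, with involution $\iota$ and different $R$, so that $\omega_{\Ct}=\varphi^*\omega_C(R)$. We assume throughout that
\[
\deg R=2\delta \qquad\text{with}\qquad \delta\in\{0,1\}.
\]
If $\delta=0$, the covering is \'etale. If $\delta=1$, it has a single, wild, ramification point $x$, and $R=2x=\varphi^*p$ with $p=\varphi(x)$. The scheme
\[
\Prym:=\Nm^{-1}(\omega_C)\subset\Pic^{2g-2}(\Ct)
\]
is smooth of dimension $d:=g-1+\delta$. Let $\theta$ be the restriction to $\Prym$ of the theta class of $\Ct$, and put $\xi:=\theta/2$.

Given a point $P\in\Ct$ outside $R$ and a sequence $\mathbf a=(0\leq a_0<\dots<a_r)$, set
\[
\Va(\varphi,P):=\left\{L\in\Prym \;\middle|\;
\begin{array}{l}
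h^0(L(-a_iP))\geq r+1-i \text{ for all } i,\\[2pt]
h^0(L)\equiv r+1 \bmod 2 \text{ if } \delta=0
\end{array}\right\}.
\]
Its scheme structure is defined in \S\ref{sec:deg}. Write $\lambda_i:=a_i+\delta$ and $|\lambda|:=\sum\lambda_i$, and let $\ell$ be the number of positive $\lambda_i$. Put
\[
\beta:=d-|\lambda|,\qquad
\mathsf B:=2^{|\lambda|-\ell}\prod_{i=0}^r\frac1{\lambda_i!}\prod_{j<i}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\;\xi^{|\lambda|}.
\]
Classes are taken modulo numerical equivalence, with rational coefficients. For $\delta=0$ they live on the part of $\Prym$ where $h^0\equiv r+1 \bmod 2$.

\begin{thm}\label{thm:class}
For every $(\varphi,P)$, each component of $\Va(\varphi,P)$ has dimension at least $\beta$, and $\Va(\varphi,P)$ is nonempty if $\beta\geq0$. If $\Va(\varphi,P)$ has dimension $\beta$, then it is Cohen-Macaulay of class $\mathsf B$.
\end{thm}

We call $(\varphi,P)$ \emph{general} in the following two situations. If $\delta=0$, the curve $C$ is general, $\varphi$ is any of its $2^g-1$ connected \'etale double coverings, and $P$ is general. If $\delta=1$, the pair $(C,p)$ is general, $\varphi$ is general among the coverings branched at $p$, and $P$ is general. In the second case the coverings form an irreducible family, by Lemma \ref{lem:irr}. The main result is the following.

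\begin{thm}\label{thm:main}
Let $(\varphi,P)$ be general. For every $\mathbf a$, the scheme $\Va(\varphi,P)$ is empty if $\beta<0$. Otherwise it is normal and Cohen-Macaulay of pure dimension $\beta$, and it is smooth at each $L$ with $h^0(L(-a_iP))=r+1-i$ for all $i$. Up to smooth factors, its singularities are those of the Schubert variety indexed by $\lambda$ in a maximal orthogonal Grassmannian.
\end{thm}

\begin{cor}\label{cor:count}
If $(\varphi,P)$ is general and $\beta=0$, then $\Va(\varphi,P)$ consists of
\[
2^{|\lambda|-\ell}\cdot\#\{\text{standard shifted tableaux of shape }(\lambda_r,\dots,\lambda_0)\}
\]
reduced points.
\end{cor}

The theta divisor $\Xi$ of the Prym variety is the locus with $\mathbf a=(0,1)$ if $\delta=0$, and with $\mathbf a=(0)$ if $\delta=1$.

\begin{cor}\label{cor:theta}
For a general covering, $\Xi$ is normal and its singular locus is $\{L\in\Xi: h^0(L)\geq4-\delta\}$. This locus is empty for $d\leq5$ and has pure dimension $d-6$ for $d\geq6$.
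\end{cor}

These statements have the same form as in characteristic zero. The \emph{twisted} loci of a ramified covering behave differently. They lie in $\Nm^{-1}(\omega_C\otimes\eta)$, where $\eta^{-1}=\det\varphi_*\OO_{\Ct}$, and over $\mathbb C$ they form a second family of degeneracy loci, of symplectic type \cite{Kan,Bud}. In our setting $\eta=\OO_C(p)$, and we consider the scheme-theoretic intersection
\[
\mathrm V^r_\eta:=\Nm^{-1}(\omega_C(p))\cap W^r_{2g-1}(\Ct).
\]

\begin{thm}\label{thm:twisted}
Let $\delta=1$. The map $L\mapsto L(x)$ identifies the underlying sets of $\mathrm V^{(0,1,\dots,r)}(\varphi,P)$ and $\mathrm V^r_\eta$. For a general covering, $\mathrm V^r_\eta$ has multiplicity exactly $2^{r+1}$ along each of its components.
\end{thm}

The methods have the following sources. The quadratic bundle is that of \cite{Mum1, DCP}. The degeneration argument is a version of the one of Eisenbud--Harris \cite{EH}, carried out on Welters's chain of elliptic curves. Marked points enter as in \cite{CHT, Pfl, Tar}, and a chain with a rational middle component is used for tame coverings in \cite{Bud}. As in \cite{Wel}, the contradiction is reached on the middle component. What makes it work in characteristic $2$ is that the limit tensor there is \emph{diagonal}, whereas the tensors in the source of the Prym-Petri map are \emph{alternating}.

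We should be clear about the scope of the paper. It completes a known theory in the one missing characteristic. It does not settle the larger open problems on Prym curves, such as the Prym-Green conjecture in large even genus (see \cite{PW,Tru}). Nor does it treat $\delta\geq2$, where the argument on the middle component breaks down.

Theorem \ref{thm:class} is proved in \S\ref{sec:deg}. In \S\ref{sec:map} we reduce Theorem \ref{thm:main} to the injectivity of a Prym-Petri map, which we establish in \S\ref{sec:gen}. The corollaries and Theorem \ref{thm:twisted} are proved in \S\ref{sec:app}.

\section{The quadratic bundle and its degeneracy loci}\label{sec:deg}

The differential of $\Nm$ is the trace $H^1(\OO_{\Ct})\to H^1(\OO_C)$. It is dual to the pull-back of differentials, which is injective because $\varphi$ is separable. Since $\Ct$ has genus $2g-1+\delta$, the scheme $\Prym$ is smooth of dimension $d$, and
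\begin{equation}\label{eq:cot}
T^*_L\Prym=H^0(\omega_{\Ct})/\varphi^*H^0(\omega_C).
\end{equation}

Let $L\in\Prym$, so that $\chi(L)=-\delta$, and fix an isomorphism $\Nm(L)\cong\omega_C$. It induces $\iota^*L(R)\cong\omega_{\Ct}\otimes L^{-1}$. For a rational section $s$ of $L$, we write $\bar s$ for $\iota^*s$, viewed as a rational section of $\omega_{\Ct}\otimes L^{-1}$. Then $s\bar t$ is a rational differential on $\Ct$, and
\begin{equation}\label{eq:bar}
\iota^*(s\bar t)=t\bar s,\qquad \Nm(s+t)-\Nm(s)-\Nm(t)=\Tr(s\bar t).
\end{equation}

Fix $N\geq\max(2g-1,a_r+2)$. Choose a reduced divisor $D$ of sufficiently large degree on $C$, avoiding $\varphi(P)$ and the branch point. Put $\Dt:=\varphi^*D$ and $n:=\deg\Dt$. The space
\[
V:=H^0\big(L(\Dt)/L(-\Dt)\big)
\]
has dimension $2n$ and carries the quadratic form $q(s):=\sum_{z\in D}\Res_z\Nm(s)$. By \eqref{eq:bar}, its polar form is
\[
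b(s,t)=\sum_{z\in\Dt}\Res_z(s\bar t),
\]
which is nondegenerate. We call a subspace \emph{singular} if $q$ vanishes on it. In characteristic $2$ this is stronger than the vanishing of $b$. Consider the subspaces
\[
U:=H^0\big(L/L(-\Dt)\big),\qquad W_a:=H^0\big(L(\Dt-aP)\big)\quad(0\leq a\leq N),
\]
of dimensions $n$ and $n-\delta-a$. The first is clearly singular, and the others are singular by the residue theorem. The residue theorem and a dimension count also give $W_a^\perp=H^0(L(\Dt+R+a\,\iota P))$. Hence
\begin{equation}\label{eq:F}
\begin{split}
F_a&:=U\cap W_a=H^0(L(-aP)),\\
F'_a&:=U\cap W_a^\perp=H^0(L(R+a\,\iota P)).
\end{split}
\end{equation}

We use some standard facts that hold in every characteristic \cite{EKM, Con}. The scheme $\OG$ of singular $n$-planes in $V$ is smooth and has two components. The parity of the dimension of the intersection with a fixed singular $n$-plane tells them apart. The stabilizer $G\subset\mathrm O(q)$ of the flag $W_\bullet$ is smooth. Any family of nondegenerate quadratic spaces with singular flags of these dimensions is \'etale-locally constant.

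Let $\Omega\subset\OG$ be the reduced closed subscheme defined by
\[
\dim(U\cap W_{a_i})\geq r+1-i\qquad\text{for all }i,
\]
together with $\dim(U\cap W_0)\equiv r+1 \bmod 2$ if $\delta=0$. It is $G$-invariant. In each component of $\OG$ that it meets, it is the Schubert variety indexed by $\lambda$, of codimension $|\lambda|$. Schubert varieties are normal and Cohen-Macaulay in every characteristic \cite[Ch.~3]{BK}.

Take a Poincar\'e bundle $\mathcal L$ on $\Prym\times\Ct$ whose restrictions to the slices $\Prym\times\{y\}$ are algebraically trivial. Then $\Nm(\mathcal L)$ differs from the pull-back of $\omega_C$ by an algebraically trivial line bundle on $\Prym$. Such a bundle has a square root, so after a twist we may assume that it is trivial. We obtain a quadratic bundle $\mathcal V$ on $\Prym$ with singular subbundles $\mathcal U$ and $\mathcal W_a$. A trivialization of $(\mathcal V,q,\mathcal W_\bullet)$ on an \'etale neighborhood $S\to\Prym$ turns $\mathcal U$ into a morphism
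\[
u\colon S\longrightarrow\OG.
\]
The subschemes $u^{-1}(\Omega)$ do not depend on the trivialization. They define the scheme structure on $\Va(\varphi,P)$.

\begin{lemma}\label{lem:vol}
If $\delta=1$, then $\int_{\Prym}\xi^d=d!$. If $\delta=0$, then the parity of $h^0$ is locally constant on $\Prym$, and $\xi^d$ has degree $d!$ on both the even and the odd part.
\end{lemma}

\begin{proof}
In \'etale cohomology with $\mathbb Q_3$-coefficients, write the theta class of $\Ct$ as $\theta_++\theta_-$ according to the eigenspaces of $\iota$ on $H^1$. These eigenspaces have dimensions $2g$ and $2d$. Since $\varphi^*\circ\Nm=1+\iota$, the theta class of $C$ pulls back to $2\theta_+$. Thus $[\Prym]=(2\theta_+)^g/g!$ and $\int_{\Prym}\theta^d=2^g\,d!$. This settles the case $\delta=1$.

If $\delta=0$, then $U$ and $W_0$ are singular $n$-planes, so the parity is locally constant. The singular $n$-plane $H^0(L(\Dt+\iota P-P))$ meets $W_0$ in the hyperplane $W_1$, and therefore lies in the other component of $\OG$. So translation by $\iota P-P$ exchanges the even and odd parts.
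\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Since $\OG$ is smooth and $\Omega$ is Cohen-Macaulay, each component of $u^{-1}(\Omega)$ has codimension at most $|\lambda|$. When equality holds, $u^{-1}(\Omega)$ is Cohen-Macaulay and represents the pull-back of the Schubert class \cite[App.~A]{FP}. In every case this pull-back is supported on $\Va(\varphi,P)$. We show that it equals $\mathsf B$. Since $\xi$ is ample, this also gives nonemptiness for $\beta\geq0$.

If $\delta=0$, put $\mathcal W:=\mathcal W_0$. If $\delta=1$, pass to the \'etale double cover of $\Prym$ on which $\mathcal W_0^\perp/\mathcal W_0$ splits into singular lines $\mathcal N\oplus\mathcal N^{-1}$, and let $\mathcal W$ be the preimage of $\mathcal N$. The bundle $\mathcal W_0^\perp/\mathcal W_0$ has fibers $H^0(L(R)|_R)$, so it is an extension of numerically trivial line bundles. It therefore has no quotient of negative degree on any curve, and $\mathcal N$ is numerically trivial. The quotients $\mathcal W_a/\mathcal W_{a+1}$ are numerically trivial as well.

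Over $\mathbb C$, the Schubert class is a factorial Schur $P$-function \cite{IN}, see also \cite{AF}. This is a universal polynomial in the classes $q_j=c_j(\mathcal V-\mathcal U-\mathcal W)$ and in the first Chern classes of the successive quotients of the flag in $\mathcal W$. When the latter vanish, it becomes $2^{-\ell}Q_\lambda(q_1,q_2,\dots)$, where $Q_\lambda$ is Schur's $Q$-function. The formula is an identity in the torus-equivariant Chow ring of $\OG$. Schubert varieties are flat over $\mathbb Z$ with reduced fibers \cite[II.14]{Jan}, so the identity specializes to characteristic $2$.

Numerically $c(\mathcal V)=c(\mathcal U)=1$, and $c(\mathcal W)=e^{-\theta}$ because $\mathcal W_0$ is a Picard bundle. Hence $q_j=\theta^j/j!$. For these values, Schur's Pfaffian identity \cite[Prop.~6]{DCP} reads
\[
Q_\lambda=\prod_i\frac1{\lambda_i!}\prod_{j<i}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\;\theta^{|\lambda|}.
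\]
Substituting $\theta=2\xi$ gives $\mathsf B$.
\end{proof}

\section{The Prym-Petri map}\label{sec:map}

With the notation \eqref{eq:F}, define
\[
\mathsf N(L):=\sum_{a\geq0}F_a\wedge F'_a\subset\textstyle\bigwedge^2U.
\]
Since $F_a=0$ for $a\geq2g-1$, this space does not depend on $N$ or $D$. For $s\in F_a$ and $t\in F_a'$, the differential $s\bar t$ is regular. The \emph{pointed Prym-Petri map} is
\[
\mu_L\colon\mathsf N(L)\longrightarrow H^0(\omega_{\Ct}),\qquad s\wedge t\longmapsto s\bar t-t\bar s.
\]

\begin{definition}
The pair $(\varphi,P)$ satisfies the \emph{Prym-Petri condition} if $\mu_L$ is injective for all $L\in\Prym$.
\end{definition}

A tangent vector to $\OG$ at $U$ is a map $\gamma\colon U\to V/U$ with $b(\gamma s,s)=0$ for all $s\in U$. Hence $T^*_U\OG=\bigwedge^2U$, where $s\wedge t$ takes the value $b(\gamma s,t)$ on $\gamma$.

\begin{lemma}\label{lem:conormal}
The annihilator of the image of $\Lie G\to T_U\OG$ is $\mathsf N(L)$.
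\end{lemma}

\begin{proof}
If $\gamma\in\Lie G$, $s\in F_a$ and $t\in F'_a$, then $\gamma s\in W_a$ and so $b(\gamma s,t)=0$.

For the converse, recall that $\Lie\mathrm O(q)=\bigwedge^2V$, where $v\wedge w$ acts by $s\mapsto b(v,s)w-b(w,s)v$. Thus $\Lie G$ contains $\bigwedge^2W_0^\perp$, and it contains $W_a\wedge W_{a+1}^\perp$ for $0\leq a<N$. In $V/U=U^*$, the image of $W_a$ is the annihilator of $F'_a$, and the image of $W_a^\perp$ is the annihilator of $F_a$. Choose a basis of $U$ adapted to the filtration
\[
0=F_N\subset\dots\subset F_0\subset F_0'\subset\dots\subset F'_N\subset U.
\]
Let $e,f$ be distinct basis vectors with $e\wedge f\notin\mathsf N(L)$. It suffices to show that $e^*\wedge f^*$ comes from $\Lie G$. If neither vector lies in $F_0$, it comes from $\bigwedge^2W_0^\perp$. Otherwise we may assume $f\in F_a\setminus F_{a+1}$. Then $e\notin F'_a$, and $e^*\wedge f^*$ comes from $W_a\wedge W_{a+1}^\perp$.
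\end{proof}

\begin{lemma}\label{lem:diff}
For $s\in F_a$ and $t\in F'_a$, the codifferential of $u$ at $L$ sends $s\wedge t$ to the class of $s\bar t$ in \eqref{eq:cot}.
\end{lemma}

\begin{proof}
Let $v\in T_L\Prym\subset H^1(\OO_{\Ct})$. Since $H^1(\OO(\Dt))=0$, we can represent $v$ by germs $h=(h_z)_{z\in\Dt}$ with at most simple poles. The corresponding deformation $L_\varepsilon$ is constant away from $\Dt$ and equals $(1+\varepsilon h)L$ near $\Dt$. The isomorphism $\Nm(L_\varepsilon)\cong\omega_C$ has the form $(1-\varepsilon f)\Nm$, where $f\in H^0(\OO_C(D))$ and $\Tr h-f$ is regular along $D$. The covering is \'etale over $D$, so we may add regular germs to $h$ and arrange that $\Tr h=f$.

Division by $1+\varepsilon h$ now identifies the deformed triple $(V,q,U)$ with the constant one. The section $s$ is regular along $\Dt$, so it is still a section of $L_\varepsilon(\Dt-aP)$. Under the identification it becomes $s-\varepsilon hs$. Let $1+\varepsilon\gamma$ be an isometry carrying the deformed flag to the constant flag. Then $\gamma s\equiv hs$ modulo $W_a$. Therefore $s\wedge t$ takes on $du(v)$ the value
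\[
b(\gamma s,t)=b(hs,t)=\sum_{z\in\Dt}\Res_z(h\,s\bar t),
\]
which is the Serre pairing of $v$ with $s\bar t$.
\end{proof}

\begin{proposition}\label{prop:smooth}
The Prym-Petri condition holds if and only if, for all neighborhoods $S$ as in \S\ref{sec:deg}, the map
\[
m\colon G\times S\to\OG,\qquad(\gamma,L)\mapsto\gamma\cdot u(L),
\]
is smooth. The condition is open in families, and it implies all the conclusions of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
An invariant regular differential on $\Ct$ descends to a differential on $C$ with at most one simple pole, hence with no pole. So $1-\iota^*$ is injective on the space \eqref{eq:cot}. By Lemma \ref{lem:diff} and \eqref{eq:bar}, we have $\mu_L=(1-\iota^*)\circ du^*$ on $\mathsf N(L)$. By Lemma \ref{lem:conormal}, $\mu_L$ is therefore injective exactly when $dm$ is surjective at $(1,L)$. Since $m$ is $G$-equivariant, this proves the equivalence.

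The construction of $m$ can be made locally in any family of pairs $(\varphi,P)$. Smoothness is an open condition and $\Prym$ is proper over the base, so the Prym-Petri condition is open.

Suppose that $m$ is smooth. From $m^{-1}(\Omega)=G\times u^{-1}(\Omega)$ we see that $\Va(\varphi,P)$ has pure codimension $|\lambda|$ and has the singularities of $\Omega$ up to smooth factors. It is nonempty for $\beta\geq0$ by Theorem \ref{thm:class}.

It remains to check that $\Omega$ is smooth where $\dim(U\cap W_{a_i})=r+1-i$ for all $i$. Consider the variety of flags $A_r\subset\dots\subset A_0\subset U$ with $\dim A_i=r+1-i$ and $A_i\subset W_{a_i}$, where $U$ lies in a component of $\OG$ meeting $\Omega$. It is a bundle of orthogonal Grassmannians over a tower of projective bundles, so it is smooth. Over the open set in question, its projection to $\Omega$ has the inverse $A_i=U\cap W_{a_i}$.
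\end{proof}

\section{The Prym-Petri condition for a general covering}\label{sec:gen}

By Proposition \ref{prop:smooth}, Theorem \ref{thm:main} is a consequence of:

\begin{theorem}\label{thm:petri}
A general pair $(\varphi,P)$ satisfies the Prym-Petri condition.
\end{theorem}

We first reduce the proof to a single example for each $g$ and $\delta$.

\begin{lemma}\label{lem:irr}
For fixed $g$, the connected \'etale double coverings form an irreducible family. So do the coverings with $\delta=1$ and $h^0(\OO_C(2p))=1$, and so do those with $\delta=1$ over a fixed general $(C,p)$.
\end{lemma}

\begin{proof}
Put $B=0$ if $\delta=0$ and $B=p$ if $\delta=1$. On an affine open cover of $C$, the covering has equations $y_i^2+y_i=f_i$, where the $f_i$ are sections of $\OO(2B)$ and the $y_i-y_j$ are sections of $\OO(B)$. It is thus described by a point of
\[
\Gamma:=\ker\big(\wp\colon H^1(\OO_C(B))\to H^1(\OO_C(2B))\big),\qquad\wp(y)=y^2+y.
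\]
The points giving smooth connected coverings form an open subset of $\Gamma$. Over the locus in moduli where $h^0(\OO(2B))=1$, both cohomology groups form vector bundles. The differential of $\wp$ is induced by the inclusion $\OO(B)\subset\OO(2B)$ and is surjective. So the groups $\Gamma$ form a smooth group scheme of relative dimension $\delta$ over this irreducible locus, and every component dominates it.

If $\delta=0$, the monodromy on $\Gamma=H^1(C,\mathbb Z/2)$ over the ordinary locus of $\mathcal M_g$ is $\mathrm{GL}_g(\mathbb F_2)$, by \cite{Eke} or \cite{AP}. It is therefore transitive on the nonzero elements.

If $\delta=1$, it suffices to show that $\Gamma$ is connected for general $p$. Otherwise $\Gamma$ has a closed subgroup $\Gamma'$ of index $2$, and $H^1(\OO(p))/\Gamma'$ is a nontrivial extension of the vector group $H^1(\OO(2p))$ by $\mathbb Z/2$. Every such extension has an equation $z^2+z=\alpha$ with $\alpha$ a nonzero linear form \cite[\S8.3]{Ser}. So there is a polynomial $z$ on $H^1(\OO(p))$ with $z^2+z=\alpha\circ\wp$ and $z(0)=0$. By degree, $z$ is linear, and comparing homogeneous parts gives $\alpha(y^2)=\alpha(y)^2$. By Serre duality, $\alpha$ is a nonzero regular differential that vanishes at $p$ and is fixed by the Cartier operator. There are only finitely many such fixed differentials on $C$, so $p$ is not general.
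\end{proof}

\subsection{The degeneration}
We may enlarge $k$, so we assume that it is not algebraic over $\mathbb F_2$. Take a chain of ordinary elliptic curves $E_1,\dots,E_g$ with points $p_{i-1},p_i\in E_i$, where $p_1,\dots,p_{g-1}$ are the nodes and each $p_i-p_{i-1}$ is non-torsion on $E_i$. Let $\mathscr C$ be a smoothing over $A=k[[\tau]]$ with regular total space and with sections through $p_0$ and $p_g$. We choose it so that the second section $p$ has $h^0(\OO(2p))=1$ on the generic fiber.

If $\delta=0$, take the connected \'etale double covering of $E_g$ and the split covering of the other components. This \'etale covering of the special fiber lifts to $\mathscr X\to\mathscr C$.

If $\delta=1$, first blow up $p_g$, so that $p$ meets a rational tail $Y$. Let $f$ be the function on the special fiber that vanishes on every $E_i$ and is a coordinate on $Y$ with its pole at $p$. Cover the formal completion of $\mathscr C$ by two affine opens whose intersection misses $p$, and lift $f$ to sections $f_1,f_2$ of $\OO(p)$ on them. The difference $f_1-f_2$ is divisible by $\tau$, so it equals $h^2+h$ with $h=\sum_{j\geq0}(f_1-f_2)^{2^j}$. Hence the coverings $y^2+y=f_i$ glue. Near $p$, with local equation $z$, we use the model $w^2+zw=z^2f_i$, which is smooth over $A$. Grothendieck's existence theorem gives a double covering $\mathscr X\to\mathscr C$. It is \'etale away from $p$, and its generic fiber has $\delta=1$.

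In both cases, lift the section through $p_0$ to a section $P$ of $\mathscr X$, and put $Q:=\iota P$. We will make a finite base change and resolve the singularities minimally, keeping the same notation. This only inserts rational curves at the nodes. The special fiber of the regular surface $\mathscr X$ is then a chain $Z_1,\dots,Z_M$ of smooth curves. Each $Z_j$ has two special points $z_{j-1}$ and $z_j$, where $z_0$ and $z_M$ are the specializations of $P$ and $Q$. Moreover:
\begin{enumerate}
\item[(i)] the middle component $Z_c$ is preserved by $\iota$, which exchanges its special points; it contains the specialization of $R$, and $\deg\omega_{Z_c}(R)=0$;
\item[(ii)] every other component is either rational, or elliptic with $z_j-z_{j-1}$ non-torsion.
\end{enumerate}
Indeed, $Z_c$ is elliptic for $\delta=0$ and rational for $\delta=1$. We write $Z_j^\circ:=Z_j\setminus\{z_{j-1},z_j\}$, and $X$ for the generic fiber.

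\subsection{Leading terms of tensors}
By Lemma \ref{lem:irr} and openness, it is enough to verify the Prym-Petri condition on the geometric generic fiber. Suppose that it fails. After a base change there are $L$ on $X$ and $0\neq\Psi\in\ker\mu_L$.

Extend $L(R)$ to a line bundle $\mathscr L$ on $\mathscr X$, and put $\mathscr M:=\omega_{\mathscr X/A}(R)\otimes\mathscr L^{-1}$. Let $H$ and $H'$ be the spaces of sections of $\mathscr L$ and $\mathscr M$ over $X\setminus\{P,Q\}$. Then $s\mapsto\bar s$ is an isomorphism $H\to H'$. The map
\[
\textstyle\bigwedge^2H\longrightarrow H\otimes H',\qquad s\wedge t\longmapsto s\otimes\bar t-t\otimes\bar s,
\]
is injective in every characteristic. Let $\rho\neq0$ be the image of $\Psi$. Multiplication of sections sends $\rho$ to zero. By the definition of $\mathsf N(L)$, the tensor $\rho$ is a sum of pure tensors whose products are regular at $P$ and $Q$.

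Let $\Lambda_j\subset H$ and $\Lambda'_j\subset H'$ consist of the sections that are regular at the generic point of $Z_j$. Modulo $\tau$, they inject into the spaces of sections over $Z_j^\circ$. Let $v_j$ be the largest integer with $\tau^{-v_j}\rho\in\Lambda_j\otimes\Lambda'_j$. Reducing this tensor modulo $\tau$ gives
\[
0\neq\rho_j\in H^0(Z_j^\circ,\mathscr L)\otimes H^0(Z_j^\circ,\mathscr M),
\]
and multiplication again sends $\rho_j$ to zero.

At a special point of $Z_j$, choose a coordinate $w$ and a frame $e$ of $\mathscr L$. Expand sections of $\mathscr L$ in terms of $e$, and sections of $\mathscr M$ in terms of $e^{-1}dw/w$. Then $\rho_j$ becomes a Laurent series in two variables $w_1,w_2$. Its \emph{order} at the point is the least total degree of a monomial that occurs in it. For a pure tensor, this is one more than the order of the product as a differential. Let $l_j$ and $r_j$ be the orders of $\rho_j$ at $z_{j-1}$ and $z_j$.

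\begin{lemma}\label{lem:node}
We have $l_1\geq1$, $r_M\geq1$, and $r_j+l_{j+1}\geq0$ for $1\leq j<M$.
\end{lemma}

\begin{proof}
Expand $\rho$ in a coordinate along the section $P$. Only monomials of total degree at least $1$ occur, and this persists under scaling and reduction. So $l_1\geq1$, and likewise $r_M\geq1$.

At the node $z_j$, the surface has a formal equation $ww'=\tau$, where $w$ is a coordinate on $Z_j$ and $w'$ is a coordinate on $Z_{j+1}$. Here $dw/w=-dw'/w'$. Substituting $w'=\tau/w$, write $\rho=\sum c_{im}w_1^iw_2^m$ with coefficients in the fraction field of $A$. Then
\[
v_j=\min\operatorname{val}(c_{im}),\qquad v_{j+1}=\min\big(\operatorname{val}(c_{im})+i+m\big).
\]
Some coefficient has valuation $v_j$ and $i+m=r_j$, so $v_{j+1}\leq v_j+r_j$. Symmetrically, $v_j\leq v_{j+1}+l_{j+1}$. Adding the two inequalities gives the claim.
\end{proof}

Any two complete flags in a finite-dimensional vector space have a common adapted basis. We can therefore write
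\begin{equation}\label{eq:adapted}
\rho_j=\sum c_{\alpha\gamma}\,e_\alpha\otimes f_\gamma,
\end{equation}
where the $e_\alpha$ have pairwise distinct orders at each of the two special points, and so do the $f_\gamma$. The terms of \eqref{eq:adapted} have distinct leading monomials. Consequently every term with $c_{\alpha\gamma}\neq0$ has order at least $l_j$ at $z_{j-1}$ and at least $r_j$ at $z_j$.

\begin{lemma}\label{lem:side}
Let $j\neq c$. If one of $l_j,r_j$ is positive, then the other is negative.
\end{lemma}

\begin{proof}
Suppose that $l_j\geq1$ and $r_j\geq0$; the other case is symmetric. For each term of \eqref{eq:adapted}, the nonzero differential $e_\alpha f_\gamma$ is regular except for at most a simple pole at $z_j$. By the residue theorem it is regular. So $Z_j$ is elliptic, and neither $e_\alpha$ nor $f_\gamma$ has a zero on $Z_j^\circ$. By (ii), every unit on $Z_j^\circ$ is constant. Hence only one $e_\alpha$ and one $f_\gamma$ occur, and $\rho_j$ is a pure tensor. Its product is then nonzero, a contradiction.
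\end{proof}

Applying Lemmas \ref{lem:node} and \ref{lem:side} alternately, starting from each end of the chain, we obtain
\begin{equation}\label{eq:mid}
l_c\geq1\qquad\text{and}\qquad r_c\geq1.
\end{equation}

\subsection{The middle component}
After multiplication by a power of $\tau$, the map $s\mapsto\bar s$ extends to an isomorphism $\iota^*\mathscr L\cong\mathscr M$ along $Z_c^\circ$. We keep the notation $s\mapsto \bar s$ for the induced bijection between sections over $Z_c^\circ$. The relation $\iota^*(s\bar t)=t\bar s$ still holds.

\begin{lemma}\label{lem:diag}
We have $\rho_c=\sum_\alpha c_\alpha\,e_\alpha\otimes\bar e_\alpha$ for some $c_\alpha\in k$.
\end{lemma}

\begin{proof}
Consider a term $e_\alpha\otimes f_\gamma$ occurring in \eqref{eq:adapted} for $j=c$. By \eqref{eq:mid}, its product is a nonzero regular section of $\omega_{Z_c}(R)$. This bundle has degree zero, so the product vanishes nowhere. Thus $e_\alpha$ has no zero on $Z_c^\circ$, and neither has $\bar e_\alpha$.

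It follows that the divisor of the rational section $e_\alpha\bar e_\alpha$ of $\omega_{Z_c}(R)$ is supported at the two special points. This divisor has degree zero. It is also invariant under $\iota$, which exchanges the two points, so it is zero. Therefore $e_\alpha\bar e_\alpha$ and $e_\alpha f_\gamma$ are proportional, and $f_\gamma$ is a multiple of $\bar e_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:petri}}
Undoing the bar in the second factor, view $\rho$ as an element of $H\otimes H$, that is, as a bilinear form on the dual of $H$. This form is alternating. Its matrix in any basis is skew-symmetric with zero diagonal, and both properties survive scaling and reduction modulo $\tau$. So $\rho_c$ corresponds to a nonzero alternating tensor. By Lemma \ref{lem:diag}, that tensor is $\sum c_\alpha e_\alpha\otimes e_\alpha$ with the $e_\alpha$ linearly independent. Its diagonal entries $c_\alpha$ must vanish, so $\rho_c=0$, a contradiction. \hfill$\square$

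\section{Theta divisors and twisted loci}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The scheme is finite and reduced by Theorem \ref{thm:main}. By Theorem \ref{thm:class} and Lemma \ref{lem:vol}, its degree is $2^{|\lambda|-\ell}$ times
\[
\frac{|\lambda|!}{\prod_i\lambda_i!}\prod_{j<i}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\]
As noted in \cite{Tar}, this is Schur's formula for the number of standard shifted tableaux.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Let $W\supset W_0$ be the singular $n$-plane for which $\dim(U\cap W)$ is even; thus $W=W_0$ if $\delta=0$. Near $U$, the Schubert divisor is defined by the Pfaffian of a generic alternating matrix of size $\dim(U\cap W)$. It is singular at $U$ exactly when this size is at least $4$, that is, when $h^0(L)\geq4-\delta$. By Proposition \ref{prop:smooth} and Theorem \ref{thm:petri}, the same condition describes the singular locus of $\Xi$. This is the Prym-Brill-Noether variety whose positive $\lambda_i$ are $1,2,3$, so Theorem \ref{thm:main} gives its dimension.
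\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Since $\Nm\OO(x)=\OO(p)$, the map $L\mapsto L(x)$ is an isomorphism from $\Prym$ to $\Nm^{-1}(\omega_C(p))$. If a section $s$ of $L(x)$ did not lie in $H^0(L)$, then $\Nm(s)$ would be a differential on $C$ with exactly one simple pole. Hence $H^0(L(x))=H^0(L)$, which proves the first assertion.

Now let the covering be general. By Theorem \ref{thm:main}, a general point $L$ of any component has $h^0(L)=r+1$. We work \'etale-locally at such a point. The cohomology of $L(x)$ is computed by the map $\mathcal W'\to\mathcal V/\mathcal U$, where $W':=H^0(L(\Dt+x))$. The scheme $\mathrm V^r_\eta$ is the determinantal locus where this map has corank at least $r+1$. We have $W_0\subset W'\subset W_0^\perp$. For $s\in W'\setminus W_0$, the residue theorem gives $q(s)=-\Res_p\Nm(s)\neq0$.

Choose a subbundle $\mathcal K\subset\mathcal W_0$ that is complementary to $F_0$ at $L$. Replace $\mathcal V$ by $\mathcal K^\perp/\mathcal K$, replace $\mathcal U$ by the image of $\mathcal U\cap\mathcal K^\perp$, and divide $\mathcal W_0$ and $\mathcal W'$ by $\mathcal K$. This does not change the determinantal scheme. Now $\mathcal V$ has rank $2r+4$, and the fiber of $\mathcal U$ at $L$ is $F'_0$.

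Take a hyperbolic frame $e_0,\dots,e_{r+1},f_0,\dots,f_{r+1}$ in which $e_0,\dots,e_r$ span $\mathcal W_0$, and $e_0,\dots,e_{r+1}$ span $F'_0$ at $L$. Then $\mathcal U$ is spanned by the vectors $e_i+\sum_jA_{ij}f_j$, for an alternating matrix $(A_{ij})$ vanishing at $L$. For $i<j$, the element $e_i\wedge e_j$ lies in $F_0\wedge F'_0\subset\mathsf N(L)$, and $dA_{ij}=du^*(e_i\wedge e_j)$. By Theorem \ref{thm:petri}, the functions $A_{ij}$ with $i<j$ are part of a system of local coordinates.

The bundle $\mathcal W'$ is spanned by $\mathcal W_0$ and a vector $e_{r+1}+cf_{r+1}$. Here $c$ is a unit, because $q$ does not vanish on $W'$. The matrix of $\mathcal W'\to\mathcal V/\mathcal U$ is thus $(A_{ij})$ with $c$ placed in the last diagonal entry. Put $y_i:=A_{i,r+1}$. Eliminating the last row and column shows that the ideal of $\mathrm V^r_\eta$ is generated by
\[
A_{ij}+c^{-1}y_iy_j\quad(0\leq i<j\leq r)\qquad\text{and}\qquad y_i^2\quad(0\leq i\leq r).
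\]
The functions $A_{ij}+c^{-1}y_iy_j$ and $y_i$ are again part of a system of local coordinates. Hence the multiplicity is $2^{r+1}$.
\end{proof}

\begin{thebibliography}{EKM}

\bibitem[AP]{AP} J.~Achter and R.~Pries. Monodromy of the $p$-rank strata of the moduli space of curves. \emph{Int. Math. Res. Not.}, 2008, rnn053.

\bibitem[AF]{AF} D.~Anderson and W.~Fulton. Chern class formulas for classical-type degeneracy loci. \emph{Compos. Math.}, 154:1746--1774, 2018.

\bibitem[BK]{BK} M.~Brion and S.~Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[Bud]{Bud} A.~Bud. Prym-Brill-Noether theory for ramified double covers. arXiv:2411.00716.

\bibitem[CHT]{CHT} C.~Ciliberto, J.~Harris, and M.~Teixidor i Bigas. On the endomorphisms of $\mathrm{Jac}(W^1_d(C))$ when $\rho=1$ and $C$ has general moduli. In \emph{Classification of irregular varieties}, pages 41--67. Springer, 1992.

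\bibitem[Ciu]{Ciu} T.~Ciurca. Prym varieties and cubic threefolds over $\mathbb Z$. Preprint, 2024.

\bibitem[Con]{Con} B.~Conrad. Reductive group schemes, Appendix C. In \emph{Autour des sch\'emas en groupes I}. Soc. Math. France, 2014.

\bibitem[DCP]{DCP} C.~De Concini and P.~Pragacz. On the class of Brill-Noether loci for Prym varieties. \emph{Math. Ann.}, 302:687--697, 1995.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris. A simpler proof of the Gieseker-Petri theorem on special divisors. \emph{Invent. Math.}, 74:269--280, 1983.

\bibitem[Eke]{Eke} T.~Ekedahl. The action of monodromy on torsion points of Jacobians. In \emph{Arithmetic algebraic geometry (Texel, 1989)}, pages 41--49. Birkh\"auser, 1991.

\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev. \emph{The algebraic and geometric theory of quadratic forms}. Amer. Math. Soc., 2008.

\bibitem[FP]{FP} W.~Fulton and P.~Pragacz. \emph{Schubert varieties and degeneracy loci}. Lecture Notes in Math. 1689. Springer, 1998.

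\bibitem[IN]{IN} T.~Ikeda and H.~Naruse. Excited Young diagrams and equivariant Schubert calculus. \emph{Trans. Amer. Math. Soc.}, 361:5193--5221, 2009.

\bibitem[Jan]{Jan} J.~C. Jantzen. \emph{Representations of algebraic groups}, second edition. Amer. Math. Soc., 2003.

\bibitem[Jen]{Jen} D.~Jensen. Prym-Brill-Noether theory for general covers. arXiv:2607.01173.

\bibitem[Kan]{Kan} V.~Kanev. Special line bundles on curves with involution. \emph{Math. Z.}, 222:213--229, 1996.

\bibitem[Mum]{Mum1} D.~Mumford. Theta characteristics of an algebraic curve. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 4:181--192, 1971.

\bibitem[PW]{PW} S.~Payne and T.~Willwacher. The Prym-Green conjecture in even genera up to 30. arXiv:2610.05646.

\bibitem[Pfl]{Pfl} N.~Pflueger. The versality of Brill-Noether flags and the Gieseker-Petri theorem for twice-marked curves. Preprint, 2021.

\bibitem[Ser]{Ser} J.-P. Serre. Groupes proalg\'ebriques. \emph{Publ. Math. IH\'ES}, 7:5--67, 1960.

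\bibitem[Tar]{Tar} N.~Tarasca. A pointed Prym-Petri theorem. arXiv preprint, February 2022.

\bibitem[Tru]{Tru} H.~L. Truong. On the Prym-Green conjecture in genus 16. arXiv:2612.22283.

\bibitem[Wel]{Wel} G.~E. Welters. A theorem of Gieseker-Petri type for Prym varieties. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 18:671--683, 1985.

\end{thebibliography}

\end{document}
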